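# Order-invariant two-variable logic is first-order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sentence mentioning a linear order is order-invariant if its truth value on a finite structure never depends on the chosen order. Order-invariant first-order logic is stronger than first-order logic, FO, and the same has been suspected of its two-variable fragment. We show that every order-invariant two-variable sentence is in fact equivalent to an FO sentence without the order. The inclusion was previously known on classes of bounded degree; we prove it on all finite structures. Our translation is explicit and yields sentences of exponential quantifier rank, and we show that an exponential rank is necessary. We finally extend the inclusion to the one-dimensional tri-guarded fragment, with the order used in two-variable subformulas.

## 1 Introduction

*Order-invariant* sentences may use a linear order on the universe, provided that the answer does not depend on it. They model database queries that exploit the order in which data are stored without revealing it. If invariance is required over all structures, Craig's interpolation theorem [5] eliminates the order. Over finite structures this argument is unavailable, and Gurevich found an order-invariant sentence equivalent to no FO sentence (see [10, Chapter 5]). The order can still be eliminated on special classes, such as words and trees, as shown by Benedikt and Segoufin [2].

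Zeume and Harwath [13] initiated the study of order-invariance in the *two-variable fragment*, FO², and proved that there invariance is decidable. The order does add power to FO². For example, put

$$\mathit{side}(x):=\exists y\,(E(y,x)\wedge\neg\exists x\; x<y).$$

The sentence $\forall xy\,(E(x,y)\leftrightarrow(\mathit{side}(x)\leftrightarrow\neg\mathit{side}(y)))$ is order-invariant and defines the complete bipartite graphs. Without the order this is impossible even in C², the extension of FO² by counting quantifiers, which cannot distinguish $K_{3,3}$ from the triangular prism.

The basic open question has been whether order-invariant FO² is contained in FO. Grange [7] proved containment on classes of bounded degree, also for C². Bednarczyk and Grange [1] suspected that it fails in general. As evidence, they gave an FO² sentence that is invariant on a particular class of tree-like structures and is not first-order definable there.

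In this paper we show that containment holds on all finite structures (Theorem 3). In particular, order-invariant FO² obeys the 0–1 law and is Hanf-local. A sentence of length $n$ is translated into one of quantifier rank $2^{O(n)}$, and rank $2^{\Omega(\sqrt n)}$ may be needed (Theorem 5).

Our setting resembles that of Kieroński's work on *one-dimensional* logics [9], in which each quantified subformula has at most one free variable. Such a subformula just marks a set of elements. As a result, a finite model can be assembled from the *kings* (elements with a unique type), their witnesses, and copies of a few pattern witnesses. This generalizes the construction of Grädel, Kolaitis and Vardi [6] for FO². It does not apply directly to two independent linear orders, which is the situation relevant to invariance.

The new step is to choose the order well. We cut any finite structure into a bounded number of consecutive *zones*, so that the set marked by each subformula does not depend on the order inside the zones. The tool is the theorem of Chvátal and Lovász [4] on quasi-kernels of directed graphs. Being a good division into zones is expressible in FO² without any order. The construction with kings then applies, and it produces a first-order definition. The same method handles the one-dimensional tri-guarded fragment TGF₁ of [9] (Theorem 6). Table 1 gives an overview.

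| order-invariant logic | structures | contained in FO? |
|---|---|---|
| FO | all finite | no [10] |
| FO | words, trees | yes [2] |
| FO², C² | bounded degree | yes [7] |
| FO² | all finite | **yes** |
| TGF₁, order used in pairs | all finite | **yes** |

*Table 1. Eliminating an invariant order. New results are in bold.*

We remark that our argument does not cover C², which lacks the finite model property.

## 2 Preliminaries

Signatures are finite and relational, with no symbols of arity $0$. Equality is allowed and structures are non-empty. We write $\mathfrak A,\mathfrak B,\dots$ for structures and $A,B,\dots$ for their universes. The length of a formula is its number of symbols.

Let $\tau$ be a signature not containing $<$. A sentence $\varphi$ over $\tau\cup\{<\}$ is *order-invariant on* a class $\mathcal C$ of finite $\tau$-structures if, for each $\mathfrak A\in\mathcal C$, its truth value in $(\mathfrak A,<)$ is the same for all linear orders $<$ on $A$. We then write $\mathfrak A\models\varphi$ when this value is true. If no class is mentioned, $\mathcal C$ consists of all finite $\tau$-structures. We may assume that all symbols of $\tau$ occur in $\varphi$.

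The *1-type* of an element is the set of literals in the variable $x$ that it satisfies. The *2-type* of a pair of distinct elements is defined likewise with variables $x,y$; it includes the 1-types of both elements. A signature with $s$ symbols has at most $2^s$ 1-types. An element is a *king* of a structure if no other element has its 1-type.

An FO² sentence is in *normal form* if it is

$$\forall xy\,\theta_0(x,y)\;\wedge\;\bigwedge_{i=1}^{p}\forall x\exists y\,\theta_i(x,y), \tag{1}$$

with all $\theta_i$ quantifier-free. An $i$-th *witness* for $a$ is an element $b$, possibly equal to $a$, satisfying $\theta_i(a,b)$.

## 3 Removing the order

We first replace the order by unary predicates. Invariance is not assumed in this section.

**Lemma 1.** *Given an FO² sentence $\varphi$ of length $n$ over $\tau\cup\{<\}$, one can compute in polynomial time normal form sentences $\varphi^+,\varphi^-$ over $\tau\cup\sigma$, where $\sigma$ consists of $O(n)$ fresh unary symbols. They have the same number $p=O(n)$ of $\forall\exists$-conjuncts, and for every finite $\tau$-structure $\mathfrak A$:*

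*(i) $\mathfrak A$ expands to a model of $\varphi^+$ or to a model of $\varphi^-$;*

*(ii) if $\mathfrak A$ expands to a model of $\varphi^+$ (resp. $\varphi^-$), then some linear order on $A$ makes $\varphi$ true (resp. false).*

We use the following form of the Chvátal–Lovász theorem [4], and recall its short proof.

**Lemma 2.** *The vertices of a finite directed graph without loops can be partitioned into possibly empty sets $Q_0,Q_1,Q_2$ so that no arc joins two vertices of $Q_0$, each vertex of $Q_1$ has an arc to $Q_0$, and each vertex of $Q_2$ has an arc to $Q_1$.*

*Proof.* We find, by induction, an independent set $Q_0$ reachable from every vertex in at most two steps. The empty graph is trivial. Otherwise pick a vertex $v$, delete $v$ and all vertices with an arc to $v$, and let $Q$ be such a set for the remaining graph. If $v$ has an arc to $Q$, take $Q_0=Q$. If not, take $Q_0=Q\cup\{v\}$, which is independent. In both cases the deleted vertices reach $Q_0$ in at most two steps. Let $Q_d$ consist of the vertices at distance exactly $d$ from $Q_0$, following the arcs. ∎

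The rest of this section proves Lemma 1.

*Subformulas.* We may assume that $\varphi$ uses only existential quantifiers and, after adding a dummy one, that it begins with a quantifier. List the occurrences of its quantified subformulas as $\chi_1,\dots,\chi_q=\varphi$, inner ones before outer ones. Swapping the variables if necessary, view $\chi_i$ as $\exists y\,\psi'_i(x,y)$.

Take fresh unary symbols $P_1,\dots,P_q$. Obtain $\psi_i$ from $\psi_i'$ by replacing each maximal quantified subformula $\chi_j$ with $P_j(x)$ if it binds $y$, and with $P_j(y)$ if it binds $x$. Then $\psi_i$ is quantifier-free and mentions $P_j$ only for $j<i$.

Given an order, call $P_i$ *correct* if it is the set defined by $\chi_i$. If $P_1,\dots,P_{i-1}$ are correct, then $\chi_i(a)$ holds exactly when $\psi_i(a,b)$ holds for some $b$.

We form three order-free versions of $\psi_i$:

- in $\psi_i^{\downarrow}$ the atom $y<x$ is replaced by $\top$ and all other order atoms by $\bot$;
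- in $\psi_i^{\uparrow}$ the atom $x<y$ is replaced by $\top$ and all other order atoms by $\bot$;
- in $\psi_i^{0}$ all order atoms are replaced by $\bot$.

They agree with $\psi_i$ on pairs with $y<x$, $x<y$ and $x=y$, respectively.

*Zones.* Another $4q$ unary symbols assign to every element a binary number below $16^q$. Elements with the same number form a *zone*. Let $x\prec y$ be a quantifier-free formula saying that the number of $x$ is smaller than that of $y$, and let $x\preceq y$ be $\neg(y\prec x)$. Define

$$\begin{aligned}
\mathit{must}_i(x,y)&:=(x=y\wedge\psi_i^0)\vee(y\prec x\wedge\psi_i^\downarrow)\vee(x\prec y\wedge\psi_i^\uparrow),\\
\mathit{may}_i(x,y)&:=(x=y\wedge\psi_i^0)\vee(x\ne y\wedge y\preceq x\wedge\psi_i^\downarrow)\vee(x\neq y\wedge x\preceq y\wedge\psi_i^\uparrow).
\end{aligned}$$

Let $\Theta$ be the conjunction, over $i=1,\dots,q$, of

$$\forall xy\,(\mathit{may}_i(x,y)\to P_i(x))\;\wedge\;\forall x\exists y\,(P_i(x)\to\mathit{must}_i(x,y)). \tag{2}$$

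Put $\varphi^+:=\Theta\wedge\forall x\,P_q(x)$ and $\varphi^-:=\Theta\wedge\forall x\,\neg P_q(x)$. Merging the universal conjuncts brings both sentences to the form (1).

*Proof of (ii).* Take an expansion of $\mathfrak A$ satisfying $\Theta$ and any linear order $<$ extending $\prec$. On every pair, $\mathit{must}_i$ implies $\psi_i$, and $\psi_i$ implies $\mathit{may}_i$. Together with (2) this gives

$$P_i(a)\;\Rightarrow\;\exists y\,\mathit{must}_i(a,y)\;\Rightarrow\;\exists y\,\psi_i(a,y)\;\Rightarrow\;\exists y\,\mathit{may}_i(a,y)\;\Rightarrow\;P_i(a).$$

By induction all $P_i$ are correct. Thus $P_q$ is $A$ if $(\mathfrak A,<)\models\varphi$, and is empty otherwise. This proves (ii). It also shows that every finite model of $\Theta$ satisfies $\varphi^+$ or $\varphi^-$.

*Proof of (i).* It remains to expand $\mathfrak A$ to a model of $\Theta$. We start with a single zone. At stage $i=1,\dots,q$ we cut the zones into consecutive pieces and then define $P_i$.

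Cutting zones can only add pairs to $\mathit{must}_j$ and remove pairs from $\mathit{may}_j$. So once (2) holds for an index $j$, it continues to hold.

At stage $i$ the sets $P_1,\dots,P_{i-1}$ are known. Hence $\psi_i^\downarrow$ and $\psi_i^\uparrow$ define fixed relations on $A$. On each zone consider the graph with an arc from $a$ to $b$ whenever $a\ne b$ and $\psi_i^\downarrow(a,b)$. Apply Lemma 2 and replace the zone by $Q_0\prec Q_1\prec Q_2$. The new zones satisfy:

$(\downarrow)$ if $\psi_i^\downarrow(a,b)$ for some $b\neq a$ in the zone of $a$, then $\psi_i^\downarrow(a,b')$ for some $b'\prec a$.

Indeed, such an $a$ is not in $Q_0$, so it has an arc to the preceding piece.

Now cut each zone again, using $\psi_i^\uparrow$ and arranging the pieces as $Q_2\prec Q_1\prec Q_0$. This preserves $(\downarrow)$ and ensures:

$(\uparrow)$ if $\psi_i^\uparrow(a,b)$ for some $b\neq a$ in the zone of $a$, then $\psi_i^\uparrow(a,b')$ for some $b'\succ a$.

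Let $P_i$ be the set of all $a$ satisfying $\exists y\,\mathit{must}_i(a,y)$. The second conjunct of (2) holds by definition. For the first, suppose $\mathit{may}_i(a,b)$. If $a=b$, or if $a,b$ lie in different zones, then $\mathit{must}_i(a,b)$. Otherwise $(\downarrow)$ or $(\uparrow)$ gives $b'$ with $\mathit{must}_i(a,b')$. In all cases $a\in P_i$.

At the end there are at most $9^q\le16^q$ zones, so they can be numbered as required. This completes the proof of Lemma 1. ∎

## 4 First-order definability

**Theorem 3.** *Every order-invariant FO² sentence $\varphi$ is equivalent, on finite structures, to an FO sentence without the order. If $\varphi$ has length $n$, such a sentence of quantifier rank $2^{O(n)}$ can be computed in time $2^{2^{O(n)}}$.*

The first assertion already follows from Lemma 1, the finite model property of FO² [11] and Craig's theorem, as we explain in Section 6. Here we construct the sentence directly, which also gives the bounds.

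Let $\alpha$ and $\beta$ be normal form sentences over $\tau\cup\sigma_1$ and $\tau\cup\sigma_2$, where $\sigma_1,\sigma_2$ are disjoint sets of unary symbols outside $\tau$. Suppose each has $p$ conjuncts of the form $\forall\exists$, and let $\theta_0,\dots,\theta_p$ be the quantifier-free parts of $\alpha$. Put

$$T:=2^{|\tau|+|\sigma_1|+|\sigma_2|},\qquad m:=1+T(2p+4p^2).$$

We approximate "there is an expansion satisfying $\alpha$" by an $m$-round game. Such approximations are classical and go back to Svenonius [12]. The point is that $m$ rounds suffice.

A *colour* is a subset of $\sigma_1$. For colours $c,d$, let $\theta_i^{c,d}$ be the $\tau$-formula obtained from $\theta_i$ by evaluating the $\sigma_1$-atoms on $x$ according to $c$ and those on $y$ according to $d$. For a sequence of colours $\bar c=(c_1,\dots,c_l)$ define

$$\mathit{Ok}_{\bar c}(x_1,\dots,x_l):=\bigwedge_{j,j'\le l}\theta_0^{c_j,c_{j'}}(x_j,x_{j'})\;\wedge\bigwedge_{j,j':\,c_j\ne c_{j'}}x_j\ne x_{j'}.$$

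For $l=m$ put $G_{\bar c}:=\mathit{Ok}_{\bar c}$. For $l<m$ put

$$G_{\bar c}:=\mathit{Ok}_{\bar c}\;\wedge\;\Big(\forall x_{l+1}\bigvee_d G_{\bar cd}\Big)\;\wedge\bigwedge_{j\le l}\;\bigwedge_{i=1}^p\exists x_{l+1}\bigvee_d\Big(\theta_i^{c_j,d}(x_j,x_{l+1})\wedge G_{\bar cd}\Big). \tag{3}$$

Let $G$ be the sentence corresponding to the empty sequence. It is over $\tau$ and has quantifier rank $m$.

**Lemma 4.** *(i) Every model of $\alpha$ satisfies $G$. (ii) If some model of $\beta$ satisfies $G$, then $\alpha\wedge\beta$ has a finite model.*

For (i), downward induction on $l$ shows that $G_{\bar c}(\bar a)$ holds in a model of $\alpha$ whenever $\bar c$ lists the actual colours of $\bar a$.

For (ii), let $\mathfrak B\models\beta\wedge G$. We extract from $\mathfrak B$ a finite coloured fragment $\mathfrak M$, and turn it into a model $\mathfrak C$ following the scheme of [6, 9].

*Positions.* A *position* is a tuple $\bar b$ of at most $m$ elements of $B$, together with colours $\bar c$, such that $\mathfrak B\models G_{\bar c}(\bar b)$. It determines a structure $\mathfrak M$ over $\tau\cup\sigma_1\cup\sigma_2$: restrict $\mathfrak B$ to the entries of $\bar b$ and interpret $\sigma_1$ according to $\bar c$.

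By $\mathit{Ok}_{\bar c}$, this is well defined and satisfies the universal conjunct of $\alpha$. It also inherits the universal conjunct of $\beta$ from $\mathfrak B$. Extending a position does not change the structure on the elements already present.

By (3), a position of length less than $m$ can be extended by any element of $B$, with a suitable colour. It can also be extended by a witness for any of its elements and any $\forall\exists$-conjunct of $\alpha$. Witnesses for $\beta$ exist in $\mathfrak B$, so they can be added by the first kind of extension. Thus in $2p$ steps we can *serve* a given element, that is, add its witnesses for all $2p$ conjuncts of the form $\forall\exists$ in $\alpha\wedge\beta$.

*Pattern elements.* Start with a position consisting of one element. As long as some 1-type $\pi$ realized in the current $\mathfrak M$ has not been treated, treat it as follows. Choose an element $a_\pi$ of type $\pi$, serve it, and then serve each of the $2p$ witnesses just obtained.

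There are at most $T$ types, and each takes $2p+4p^2$ steps. So the process ends within length $m$. From now on $\mathfrak M$ is the final structure and $S$ is its set of served elements. For $u\in S$ fix witnesses $w_1(u),\dots,w_{2p}(u)\in M$. We do this so that all $w_i(a_\pi)$ belong to $S$.

*Universe.* Let $K$ be the set of kings of $\mathfrak M$. Each king is the pattern element of its type. Hence the kings and their witnesses belong to $S$. Put

$$C:=K\;\cup\;\big((S\setminus K)\times\{1,\dots,2p\}\times\mathbb Z_3\big).$$

We call $(u,i,j)$ a *copy* of $u$. The structure on $K$ is taken from $\mathfrak M$. Each copy of $u$ receives the 1-type of $u$ and the same 2-types with all the kings as $u$.

*Providing witnesses.* If $k$ is a king, then $w_i(k)$ is either a king or has a copy. So $k$ has its $i$-th witness in $\mathfrak C$.

Consider a copy $e=(u,i',j)$ and an index $i$, and let $w=w_i(u)$. If $w=u$, then $e$ is its own $i$-th witness. If $w\in K$, then $w$ is an $i$-th witness for $e$. Otherwise let $\pi$ be the 1-type of $w$. It is realized at least twice in $\mathfrak M$, so $a_\pi\in S\setminus K$. Take $e'=(a_\pi,i,j+1)$ and give $(e,e')$ the 2-type of $(u,w)$ in $\mathfrak M$. This agrees with the 1-types already assigned and makes $e'$ an $i$-th witness for $e$.

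No pair is assigned twice. For a fixed $e$, different indices $i$ select different elements. Moreover, $e'$ never selects $e$, since $j+2\neq j$ in $\mathbb Z_3$.

*Remaining pairs.* Every pair still without a 2-type consists of two copies. Neither has the 1-type of a king. Therefore $\mathfrak M$ contains two distinct elements with these 1-types, even when the types coincide, and we use their 2-type. All atoms involving three or more distinct elements are made false.

Every element of $\mathfrak C$ has all its witnesses. All 1-types and 2-types of $\mathfrak C$ occur in $\mathfrak M$, so the universal conjuncts hold as well. Thus $\mathfrak C$ is a finite model of $\alpha\wedge\beta$, and Lemma 4 is proved. ∎

*Proof of Theorem 3.* Apply Lemma 1. Let $\alpha$ be $\varphi^+$, and let $\beta$ be $\varphi^-$ with the symbols of $\sigma$ replaced by fresh ones. The sentence $\alpha\wedge\beta$ has no finite model. Indeed, by Lemma 1(ii), the $\tau$-reduct of such a model would have one order making $\varphi$ true and another making it false.

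Let $\mathfrak A$ be finite. If $\mathfrak A\models\varphi$, then by Lemma 1 and invariance it expands to a model of $\alpha$, so $\mathfrak A\models G$ by Lemma 4(i). If $\mathfrak A\not\models\varphi$, it expands to a model of $\beta$, so $\mathfrak A\not\models G$ by Lemma 4(ii). Hence $G$ is equivalent to $\varphi$.

The rank of $G$ is $m=2^{O(n)}$. The recursion (3) has depth $m$ and branching at most $(1+mp)2^{|\sigma_1|}=2^{O(n)}$. So $G$ can be written down in time $2^{2^{O(n)}}$. ∎

## 5 The cost of the translation

**Theorem 5.** *For every $k\ge2$ there is an order-invariant FO² sentence $\varphi_k$ of length $O(k^2)$ such that every equivalent FO sentence without the order has quantifier rank at least $2^k$.*

We use the construction of Cai, Fürer and Immerman [3] on a torus with an exponentially long side.

**Regular structures.** Let $N=2^k$. The signature has a binary symbol $R$ and unary symbols $U_1,\dots,U_{2k}$. The latter give each element an *address* in the 4-regular toroidal grid $\mathbb Z_N\times\mathbb Z_N$. Call a structure *regular* if:

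1. each address belongs to exactly eight elements;
2. $R$ is symmetric;
3. whenever $a,a'$ have the same address and $b_1,\dots,b_4$ have its four neighbouring addresses, the numbers $|\{j:R(a,b_j)\}|$ and $|\{j:R(a',b_j)\}|$ have the same parity.

In a regular structure choose one element at each address. Count, modulo 2, the grid edges whose chosen endpoints are $R$-related. By conditions 2 and 3, changing one chosen element does not affect the result. So the result is independent of all the choices, and we call it the *parity* of the structure.

The sentence $\varphi_k$ will say that the structure is regular and has parity $0$. It will therefore be order-invariant.

**The sentence.** Equality of addresses is expressed by a quantifier-free formula $\mathit{same}(x,y)$ of length $O(k)$. Adjacency in a given direction has a quantifier-free definition of length $O(k^2)$.

The *index* of an element is the number of smaller elements with the same address. "Index at least $j$" is defined by

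$$r_0:=\top,\qquad r_{j+1}(x):=\exists y\,(y<x\wedge\mathit{same}(x,y)\wedge r_j(y)).$$

Condition 1 says that no index is $8$ or more, and that for each element both its own address and the four neighbouring ones contain an element of index $7$. Condition 2 is in FO². Given condition 1, condition 3 is the universal closure of a fixed Boolean combination of statements of the form

> the element of index $j$ at the address of $x$ is $R$-related to the element of index $j'$ at the neighbouring address in direction $d$.

Each of these is written with two nested quantifiers, reusing $x$.

To compute the parity, choose the elements of index $0$. Let $t(v)\in\mathbb Z_2$ count the $R$-related pairs on the two edges going east and north from $v$. The parity is $\sum_v t(v)$.

Let $b(x)$ and $b'(x)$ be the two lowest binary digits of the index of $x$. They are definable in length $O(k)$, and all four combinations occur at every address. For $l=0,\dots,2k$ we define $s_l(x)$, saying that $b(x)$ is the sum of $t(v)$ over the addresses $v$ agreeing with that of $x$ on $U_{l+1},\dots,U_{2k}$.

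The formula $s_0$ is a fixed Boolean combination of $b(x)$ and two statements of the kind displayed above. For $l>0$ put

$$s_l(x):=\exists y\,\Big(\mathit{same}(x,y)\wedge b(y)=b(x)\wedge\forall x\,\big(\mathit{half}_l(x,y)\to s_{l-1}(x)\big)\Big).$$

Here $\mathit{half}_l(x,y)$ says that the addresses of $x,y$ agree except possibly on $U_l$, that $b(x)=b'(y)$ if $U_l(x)$, and that $b(x)=b(y)+b'(y)$ otherwise. Thus $b'(y)$ guesses the sum over one half of the addresses, and the universal quantifier verifies both halves.

Each level adds $O(k)$ symbols. The conjunction of regularity with $\exists x\,(b(x)=0\wedge s_{2k}(x))$ is the required $\varphi_k$.

**Indistinguishable structures.** For a set $F$ of grid edges define $\mathfrak A_F$ as follows. Its elements with address $v$ are the eight pairs $(v,X)$, where $X$ is a set of edges at $v$ of even size. The relation $R$ holds between $(v,X)$ and $(w,Y)$ if $vw$ is a grid edge lying in an odd number of the sets $X,Y,F$.

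This structure is regular. Choosing the elements $(v,\emptyset)$ shows that its parity is $|F|\bmod 2$. Hence $\varphi_k$ distinguishes $\mathfrak A_\emptyset$ from $\mathfrak A_{\{e\}}$, for a horizontal edge $e$. We show that Duplicator wins the $(N-1)$-round Ehrenfeucht–Fraïssé game on these structures.

If distinct edges $f,f'$ meet at $v$, then mapping $(v,X)$ to $(v,X\mathbin{\triangle}\{f,f'\})$ and fixing all other elements is an isomorphism from $\mathfrak A_{\{f\}}$ to $\mathfrak A_{\{f'\}}$. Call it a *switch at* $v$.

Duplicator maintains an edge $f$, lying in a row that contains no address played so far, and an address-preserving isomorphism $g:\mathfrak A_{\{e\}}\to\mathfrak A_{\{f\}}$. Each played element $a$ of $\mathfrak A_{\{e\}}$ is paired with $g(a)$ in $\mathfrak A_\emptyset$. This pairing is a partial isomorphism, since $\mathfrak A_{\{f\}}$ and $\mathfrak A_\emptyset$ differ only between the endpoints of $f$. Initially $f=e$ and $g$ is the identity.

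When Spoiler plays, at most $N-1$ addresses have been used, including the new one. Choose a row and a column avoiding all of them. Together with the old row they form a connected subgraph avoiding the earlier addresses. Move $f$ into the new row by switches at vertices of this subgraph, and compose $g$ with these switches. The values of $g$ on earlier elements do not change. Duplicator answers using the new $g$ or its inverse.

So no sentence of rank below $N$ distinguishes the two structures. ∎

## 6 Variations on one-dimensional logics

We now allow quantification over longer tuples, and invariance on a restricted class.

The logic TGF₁ [9] contains all atoms, including equalities, and is closed under Boolean connectives and two rules:

- *Two-variable rule:* form $\exists y\,\psi$ if $\psi$ has no free variables other than some $x$ and $y$.
- *Guarded rule:* form $\exists\bar y\,(\gamma\wedge\psi)$ if $\gamma$ is an atom containing all free variables of $\psi$ and at most one variable remains free.

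We use the result of Kieroński [9, Section 3] that every satisfiable TGF₁ sentence has a finite model.

Say that a TGF₁ sentence *uses the order in pairs* if, in each application of the guarded rule, $\gamma$ is not an order atom and every order atom of $\psi$ lies inside a quantified subformula of $\psi$. All FO² sentences have this property, as they need only the first rule.

**Theorem 6.** *Let $\eta$ be a TGF₁ sentence over a signature containing $\tau$ but not $<$, and let $\mathcal C$ be the class of $\tau$-reducts of its finite models. Let $\varphi$ be a TGF₁ sentence over $\tau\cup\{<\}$ that uses the order in pairs and is order-invariant on $\mathcal C$. Then $\varphi$ is equivalent on $\mathcal C$ to an FO sentence over $\tau$.*

*Proof.* We repeat the construction of Section 3. By one-dimensionality, every quantified subformula $\chi_i$ can again be represented by a unary symbol $P_i$. For a subsentence we apply $P_i$ to any variable of the enclosing block.

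If $\chi_i$ comes from the two-variable rule, we use (2). If it comes from the guarded rule, we use instead

$$\forall x\,\big(P_i(x)\leftrightarrow\exists\bar y\,(\gamma\wedge\psi_i)\big). \tag{4}$$

This sentence mentions neither the order nor the zones. It forces $P_i$ to be correct whenever the earlier predicates are correct, so the proof of Lemma 1(ii) goes through. In the proof of Lemma 1(i) we define $P_i$ by (4) and leave the zones unchanged at that stage. We obtain order-free TGF₁ sentences $\varphi^+,\varphi^-$ with properties (i) and (ii).

Rename their auxiliary symbols apart from each other and from those of $\eta$. By invariance on $\mathcal C$, the TGF₁ sentence $\eta\wedge\varphi^+\wedge\varphi^-$ has no finite model. By the finite model property it has no model at all. Craig's theorem gives an FO sentence $\xi$ over $\tau$ such that

$$\eta\wedge\varphi^+\models\xi\qquad\text{and}\qquad\xi\models\neg\varphi^-.$$

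Let $\mathfrak A\in\mathcal C$. If $\mathfrak A\models\varphi$, it expands to a model of $\eta\wedge\varphi^+$ and so satisfies $\xi$. Otherwise it expands to a model of $\varphi^-$ and so does not satisfy $\xi$. ∎

Besides the class of all finite structures, Theorem 6 applies, for example, to undirected graphs, tournaments and 3-colourable graphs. It also shows that the tree-like class used in [1] is not the class of reducts of the finite models of any TGF₁ sentence. We leave open whether order atoms can be allowed freely in guarded blocks.
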